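\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage{tikz}
\newtheorem{theorem}{Theorem}
\newtheorem*{thm}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[]{Optimal constants in the Hermite-Hadamard inequality for convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On an interval, the mean of a convex function is at most the mean of its two boundary values. We find the best constants in higher dimensions. If $\Omega \subset \mathbb{R}^n$ is a convex body and $f$ is merely quasiconvex with $f|_{\partial \Omega} \geq 0$, then
$$ \frac{1}{|\Omega|} \int_{\Omega} f \, d\mathcal{H}^n \leq \frac{n}{|\partial \Omega|} \int_{\partial \Omega} f \, d\mathcal{H}^{n-1},$$
and the constant $n$ is optimal already for convex functions. For convex functions the upper bound was known from Larson's theorem on subharmonic functions, and we strengthen it by an explicit correction term. We also show that the optimal constant for convex functions on centrally symmetric bodies is $n-1$, and that the optimal constant for affine functions is $2n/(n+1)$.
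\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction.} The Hermite-Hadamard inequality is the estimate
$$ \frac{1}{b-a}\int_a^b f(x)\,dx \leq \frac{f(a)+f(b)}{2}$$
for convex $f:[a,b] \to \mathbb{R}$. Throughout the paper, $n \geq 2$ and $\Omega \subset \mathbb{R}^n$ is a convex body, that is, a compact convex set with nonempty interior. The functions in our theorems are continuous on $\Omega$. We write
$$ \mu(f) = \frac{1}{|\Omega|} \int_{\Omega} f \, d\mathcal{H}^n \qquad \mbox{and} \qquad \sigma(f) = \frac{1}{|\partial \Omega|} \int_{\partial \Omega} f \, d\mathcal{H}^{n-1},$$
and use the same letters for the two probability measures.

Steinerberger \cite{stein} proved that $\mu(f) \leq 2\pi^{-1/2} n^{n+1} \sigma(f)$ for convex $f$ with $f|_{\partial\Omega} \geq 0$, and asked for the best constant. Beck et al.\ \cite{beck} reduced the constant to $2n^{3/2}$, even for nonnegative subharmonic functions, and gave convex examples showing that it is at least $n-1$. Larson \cite{larson} then proved that the best constant for nonnegative subharmonic functions is $n$. His lower bound uses harmonic functions, so these results place the constant for convex functions between $n-1$ and $n$.

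A second line of work asks when the constant is $1$. Pasteczka \cite{past} conjectured that this happens whenever $\Omega$ and $\partial \Omega$ have the same center of mass, and Kravitz \& Lee \cite{kl} proved it for nearly spherical bodies. Nazarov proved the conjecture for $n=2$ and disproved it for $n \geq 3$ (in a MathOverflow post, see the account in \cite{kl}). Centrally symmetric counterexamples are contained in the work of Lotnikov \cite{lot}.

\subsection{Results.} A function is quasiconvex if all of its sublevel sets $\{f \leq s\}$ are convex. Our first result identifies the best constant and shows that it requires nothing more than this.

\begin{theorem} Let $\Omega \subset \mathbb{R}^n$ be a convex body and let $f:\Omega \to \mathbb{R}$ be quasiconvex with $f|_{\partial \Omega} \geq 0$. Then
$$ \frac{1}{|\Omega|} \int_{\Omega} f \, d\mathcal{H}^n \leq \frac{n}{|\partial \Omega|} \int_{\partial \Omega} f \, d\mathcal{H}^{n-1}.$$
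Moreover, every closed convex set $K \subset \mathbb{R}^n$ satisfies
\begin{equation} \label{sets}
\frac{|\Omega \setminus K|}{|\Omega|} \leq n\, \frac{|\partial \Omega \setminus K|}{|\partial \Omega|}.
\end{equation}
The constant $n$ cannot be lowered, even if $f$ is required to be convex.
\end{theorem}

Quasiconvex functions need not be subharmonic, and the method of \cite{larson} does not extend to them. That method passes through the bound $\int_\Omega f \leq \mathrm{inradius}(\Omega) \int_{\partial \Omega} f$, which is false here: if $\Omega$ is a very flat cylinder and $K$ is its base, then $|\Omega \setminus K|$ is almost twice $\mathrm{inradius}(\Omega)\,|\partial \Omega \setminus K|$.

For convex functions, the factor $n$ can always be replaced by an explicit smaller one.

\begin{theorem} Let $\Omega \subset \mathbb{R}^n$ be a convex body, let $M>0$, and let $f:\Omega \to \mathbb{R}$ be convex with $0 \leq f|_{\partial \Omega} \leq M$. Then
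$$ \mu(f) \leq \left( n - (n-1) \left( \frac{\sigma(f)}{M} \right)^{\frac{1}{n-1}} \right) \sigma(f).$$
The exponent $1/(n-1)$ cannot be lowered, even at the expense of replacing the coefficient $n-1$ by a smaller positive number.
\end{theorem}

This is an equality for $f \equiv M$, and it shows that the constant $n$ can only be approached by functions whose boundary values concentrate on a small set. It was remarked in \cite{stein} that central symmetry improves the bound obtained there. We determine exactly how much is gained.

\begin{theorem} Let $\Omega \subset \mathbb{R}^n$, $n \geq 3$, be a centrally symmetric convex body and let $f:\Omega \to \mathbb{R}$ be convex with $f|_{\partial \Omega} \geq 0$. Then
$$ \frac{1}{|\Omega|} \int_{\Omega} f \, d\mathcal{H}^n \leq \frac{n-1}{|\partial \Omega|} \int_{\partial \Omega} f \, d\mathcal{H}^{n-1},$$
and the constant $n-1$ is optimal.
\end{theorem}

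The same statement for $n=2$ is a special case of Nazarov's theorem. Theorem 3 separates convex from subharmonic functions: for the latter, the best constant on symmetric bodies is still $n$ (see \S 4.4). Our last result concerns the smallest natural class of functions.

\begin{theorem} Let $\Omega \subset \mathbb{R}^n$ be a convex body and let $f$ be affine and nonnegative on $\Omega$. Then
$$ \mu(f) \leq \frac{2n}{n+1}\, \sigma(f),$$
and the constant is optimal.
\end{theorem}

The centers of mass $m_\Omega$ and $m_{\partial \Omega}$ of $\Omega$ and $\partial \Omega$ were compared in \cite{stein}, with a question about the sharp form of that comparison. The answer is bounded in the dimension.

\begin{corollary} Every convex body $\Omega \subset \mathbb{R}^n_{\geq 0}$ satisfies
$$ \|m_\Omega\| \leq \frac{2n}{n+1} \|m_{\partial \Omega}\|,$$
and the constant is optimal.
\end{corollary}

The related problem of bounding $m_\Omega - m_{\partial \Omega}$ by the width of $\Omega$ was solved by Nazarov, Ryabogin \& Yaskin \cite{nry} in the plane and by Myroshnychenko, Ryabogin, Tatarko \& Yaskin \cite{mrty} in all dimensions. The latter paper is the closest to ours in method: it treats linear functions by averaging over families of parallel chords and applying the localization lemma.

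We leave two questions open for $n \geq 3$. We do not know whether Theorem 3 extends to quasiconvex functions. We also do not know the best constant for convex functions on bodies with $m_\Omega = m_{\partial \Omega}$, beyond the fact that it lies between $n-1$ and $n$.

\section{Proof of Theorem 1}

\subsection{Outline.} We put $m = n-1$. Given $\theta \in \mathbb{S}^{n-1}$, we write points of $\mathbb{R}^n$ as $(x,y) = x + y\theta$ with $x \in \theta^\perp \cong \mathbb{R}^m$. Let $D$ be the interior of the projection of $\Omega$ onto $\theta^\perp$, and let $\langle \cdot \rangle$ denote the mean over $D$. The chord of $\Omega$ above $x \in D$ is given by $u(x) \leq y \leq v(x)$, where $u$ is convex and $v$ is concave. Its length $h = v-u$ is positive and concave, and $\langle h \rangle = |\Omega|/|D|$. To a function $f$ we associate
$$ I(x) = \int_{u(x)}^{v(x)} f(x,y)\,dy \qquad \mbox{and} \qquad F(x) = \frac{f(x,u(x)) + f(x,v(x))}{2}.$$
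All of our upper bounds start by reducing to a single direction, as is done for linear functions in \cite{mrty}.

\begin{lemma} Let $f$ be a bounded Borel function on $\Omega$ and let $c,d \in \mathbb{R}$. If
$$ \langle I \rangle \leq \langle h \rangle \left( c \langle F \rangle + d \right)$$
for almost every $\theta$, then $\mu(f) \leq c\,\sigma(f) + d$.
\end{lemma}

For convex $f$ we have $I \leq hF$ on every chord. For quasiconvex $f$ this can fail by a factor of two, so neighboring chords have to be considered together. We use localization to reduce this to the following statement on an interval.

\begin{lemma} Let $\nu$ be a probability measure on $(0,1)$ whose density $w$ is constant or proportional to $(a+t)^{m-1}$ for some $a \geq 0$. Let $h \geq 0$ be concave on $(0,1)$. Let $J \subset (0,1)$ be an interval, and let $g$ be concave on $J$ and zero outside $J$, with $0 \leq g \leq h$. Put $C = \{t \in J: g(t) = h(t)\}$. Then
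$$ \int (h-g)\,d\nu \leq n \left( \int h\,d\nu \right) \left( 1 - \frac{\nu(J) + \nu(C)}{2} \right).$$
\end{lemma}

\begin{figure}[h!]
\begin{center}
\begin{tikzpicture}
\fill[gray!20] (0.8,0) -- (1.5,1.8) -- (3,2.4) -- (5,2.4) -- (6.5,1.8) -- (7.2,0) -- cycle;
\draw (0.8,0) -- (1.5,1.8) -- (3,2.4) -- (5,2.4) -- (6.5,1.8) -- (7.2,0);
\draw [very thick] (0,0) -- (0,0.6) -- (1.5,1.8) -- (3,2.4) -- (4,2.6) -- (5,2.4) -- (6.5,1.8) -- (8,0.6) -- (8,0) -- cycle;
\draw [dashed] (1.5,0) -- (1.5,1.8);
\draw [dashed] (3,0) -- (3,2.4);
\draw [dashed] (5,0) -- (5,2.4);
\draw [dashed] (6.5,0) -- (6.5,1.8);
\node at (0,-0.3) {$0$};
\node at (0.8,-0.3) {$\alpha$};
\node at (1.5,-0.3) {$c_-$};
\node at (3,-0.3) {$c$};
\node at (5,-0.3) {$d$};
\node at (6.5,-0.3) {$c_+$};
\node at (7.2,-0.3) {$\beta$};
\node at (8,-0.3) {$1$};
\end{tikzpicture}
\end{center}
\caption{The region under $g$ (shaded) inside the region under $h$. Area is lost at the two ends and over the gaps of $C$.}
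\end{figure}

\subsection{Proof of Lemma 1}
\begin{proof} Let $\mathbf{n}$ be the unit normal of $\partial \Omega$. The area formula gives
$$ \int_{\partial \Omega} f\, |\mathbf{n} \cdot \theta| \, d\mathcal{H}^{n-1} = 2|D| \langle F \rangle \qquad \mbox{and} \qquad \int_{\partial \Omega} |\mathbf{n} \cdot \theta| \, d\mathcal{H}^{n-1} = 2|D|.$$
Since $\mu(f) = \langle I \rangle / \langle h \rangle$, the assumption can be written as
$$ \int_{\partial \Omega} \left( cf + d - \mu(f) \right) |\mathbf{n} \cdot \theta| \, d\mathcal{H}^{n-1} \geq 0.$$
We integrate over $\theta$ and use that $\int_{\mathbb{S}^{n-1}} |\mathbf{n} \cdot \theta|\,d\theta$ does not depend on $\mathbf{n}$.
\end{proof}

\subsection{Proof of Lemma 2}
\begin{proof} We write $M = n \int h\,d\nu$ and let $\nu(c,d)$ be the measure of the interval $(c,d)$. We claim that
\begin{align}
h &\leq M, \label{max}\\
\int_c^d \left( h(t) - \frac{(d-t)h(c) + (t-c)h(d)}{d-c} \right) d\nu &\leq \frac{M}{2}\, \nu(c,d), \label{gap}\\
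\int_c^1 h\,d\nu - h(c) \int_c^\beta \frac{\beta - t}{\beta - c}\,d\nu &\leq \frac{M}{2}\, \nu(c,\beta) + M \nu(\beta,1), \label{right}\\
\int_0^c h\,d\nu - h(c) \int_\alpha^c \frac{t - \alpha}{c - \alpha}\,d\nu &\leq \frac{M}{2}\, \nu(\alpha,c) + M \nu(0,\alpha) \label{left}
\end{align}
whenever $0<c<d<1$ and $0 \leq \alpha < c < \beta \leq 1$.

\smallskip
\emph{The claim implies the Lemma.} If $\nu(C) = 0$, the right-hand side in the Lemma is at least $M/2 \geq \int h\,d\nu$, and we are done. Otherwise we may assume that $J = (\alpha,\beta)$ is open, so that $C$ is relatively closed in $J$. Let $c_- = \inf C$ and $c_+ = \sup C$.

If $c_- > \alpha$, then $c_- \in C$, and concavity gives $g(t) \geq h(c_-)(t-\alpha)/(c_- - \alpha)$ on $(\alpha, c_-)$. Thus \eqref{left} bounds the integral of $h-g$ over $(0,c_-)$. If $c_- = \alpha$, we use \eqref{max} instead. The interval $(c_+,1)$ is treated in the same way with \eqref{right}. Every component of $(c_-,c_+) \setminus C$ has both endpoints in $C$, so on it $g$ lies above the secant of $h$ and \eqref{gap} applies. Summing, we obtain
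$$ \int (h-g)\,d\nu \leq M(1 - \nu(J)) + \frac{M}{2}\, \nu(J \setminus C),$$
which is the assertion.

\smallskip
\emph{Reduction to tents.} The four inequalities are linear in $h$ and are preserved by bounded pointwise limits. Every nonnegative concave function on $(0,1)$ is such a limit of piecewise linear concave functions vanishing at $0$ and $1$, and these are nonnegative combinations of tents. We may therefore assume that
$$ h(t) = \min\{ t(1-p),\, p(1-t) \} \qquad \mbox{for some } 0<p<1.$$
Put $M_p = p\,\nu(p,1)$. We first show that
\begin{equation} \label{Mp}
\max h = p(1-p) \leq M_p \leq M.
\end{equation}
The first inequality holds because $w$ is nondecreasing. If $w$ is constant, the second one reads $p(1-p) \leq np(1-p)/2$. Otherwise $w = m(a+t)^{m-1}/Z$ for some $Z>0$, and two integrations by parts give
$$ ZM = \int_0^1 h(t)\, \frac{d^2}{dt^2}(a+t)^{m+1}\,dt = (1-p)a^{m+1} + p(a+1)^{m+1} - (a+p)^{m+1}.$$
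Since $ZM_p = p\left((a+1)^m - (a+p)^m\right)$, the convexity of $s \mapsto s^m$ implies
$$ Z(M - M_p) = a \left[ (1-p)a^m + p(a+1)^m - (a+p)^m \right] \geq 0.$$
This proves \eqref{Mp} and hence \eqref{max}. We now prove the other three inequalities with $M_p$ in place of $M$, using only that $w$ is continuous and nondecreasing.

\smallskip
\emph{Proof of \eqref{gap}.} Here we also allow $d=1$. The integrand vanishes unless $c<p<d$. In that case the integral equals
$$ \frac{d-p}{d-c} \int_c^p (t-c)\,d\nu + \frac{p-c}{d-c} \int_p^d (d-t)\,d\nu.$$
The first of these two integrals is at most $w(p)(p-c)^2/2$, and $w(p)(d-p) \leq \nu(p,d)$. The second is at most $(d-p)\nu(p,d)/2$, by Chebyshev's integral inequality. The whole expression is therefore at most $(p-c)\nu(p,d)/2$. Since $\nu(c,p)/(p-c) \geq \nu(0,p)/p$, we conclude with
$$ \frac{\nu(c,d)}{(p-c)\nu(p,d)} = \frac{1}{p-c} + \frac{\nu(c,p)}{(p-c)\nu(p,d)} \geq \frac{1}{p} + \frac{\nu(0,p)}{p\,\nu(p,1)} = \frac{1}{M_p}.$$

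\smallskip
\emph{Proof of \eqref{right}.} The derivative in $\beta$ of the right-hand side minus the left-hand side is
$$ -\frac{M_p}{2}\,w(\beta) + h(c) \int_c^\beta \frac{t-c}{(\beta-c)^2}\, w(t)\,dt \leq \frac{h(c) - M_p}{2}\, w(\beta) \leq 0.$$
It thus suffices to consider $\beta = 1$. Since $h(1)=0$, this is \eqref{gap} with $d=1$.

\smallskip
\emph{Proof of \eqref{left}.} The main point is the estimate
\begin{equation} \label{half}
2\int_0^c h\,d\nu \leq \left( M_p + h(c) \right) \nu(0,c).
\end{equation}
It is clear if $p \geq c$, because then $h \leq h(c) \leq M_p$ on $(0,c)$. For $p<c$ we consider
$$ \psi = 2h + pc\,\mathbf{1}_{(0,p)} - p(2-c).$$
On $(p,c)$ we have $\psi(t) = p(c-2t)$, so $\int_s^c \psi\,dt = -ps(c-s)$ for $p \leq s \leq c$. On $(0,p)$ we have $\psi(t) = 2t(1-p) - 2p(1-c) \leq 2(c-p)t$, so $\int_s^p \psi\,dt \leq (c-p)p^2$ for $0 \leq s \leq p$. Hence $\int_s^c \psi\,dt \leq 0$ for every $s \in [0,c]$. As $w$ is nonnegative and nondecreasing, it follows that $\int_0^c \psi\,d\nu \leq 0$. Using $c \geq \nu(0,c)$, we get
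$$ 2\int_0^c h\,d\nu \leq p(2-c)\nu(0,c) - pc\,\nu(0,p) \leq \left[ p(1-c) + p - p\,\nu(0,p) \right] \nu(0,c),$$
which is \eqref{half}. By Chebyshev's inequality, the second integral in \eqref{left} is at least $\nu(\alpha,c)/2$. The left-hand side of \eqref{left} is therefore at most
$$ \frac{M_p}{2}\,\nu(0,c) + \frac{h(c)}{2}\,\nu(0,\alpha) \leq \frac{M_p}{2}\,\nu(\alpha,c) + M_p\, \nu(0,\alpha). \qedhere$$
\end{proof}

\subsection{Proof of Theorem 1.} We use the localization lemma in the following form (see also \cite[Lemma 2.1]{kls}).

\begin{thm}[Lov\'asz \& Simonovits \cite{ls}] Let $\phi_1, \phi_2$ be lower semicontinuous integrable functions on $\mathbb{R}^m$ with positive integrals. Then there are $P,Q \in \mathbb{R}^m$ and an affine function $l:[0,1] \to [0,\infty)$ such that
$$ \int_0^1 \phi_i((1-t)P + tQ)\, l(t)^{m-1}\,dt > 0 \qquad \mbox{for } i=1,2.$$
\end{thm}

\begin{proof}[Proof of the inequalities in Theorem 1] It suffices to prove \eqref{sets}, since applying it to $K = \{f \leq s\}$ gives
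$$ \mu(f) \leq \int_0^\infty \mu(\{f>s\})\,ds \leq n \int_0^\infty \sigma(\{f>s\})\,ds = n\,\sigma(f).$$
We may assume that $K$ is nonempty. Fix $\theta$. For a convex set $L$ and $x \in D$, let $g_L(x)$ be the length of the part of the chord above $x$ that lies in $L$. Let $\chi_L(x) \in \{0, 1/2, 1\}$ be half the number of endpoints of that chord that lie outside $L$. By Lemma 1, applied to the indicator function of $\Omega \setminus K$, we have to show that
$$ \langle h - g_K \rangle \leq n \langle h \rangle \langle \chi_K \rangle.$$

Suppose that this fails. Let $U$ be the open $\varepsilon$-neighborhood of $K$ and let $L$ be its closure. We have $\chi_L \leq \chi_U \leq \chi_K$, and $g_L$ decreases to $g_K$ as $\varepsilon \to 0$. For small $\varepsilon$ and some $A > \langle h \rangle$, the functions
$$ \phi_1 = h - g_L - nA\chi_U \qquad \mbox{and} \qquad \phi_2 = A - h$$
thus have positive integrals over $D$. They are bounded, and they are lower semicontinuous on $D$ because $L$ is closed and $U$ is open. We extend them by a large negative constant on $\partial D$ and by zero outside $\overline{D}$. This preserves lower semicontinuity, so the localization lemma provides $P$, $Q$ and $l$.

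If $P=Q$, then both functions are positive at this point, which must lie in $D$. Since $g_L(P) < h(P)$, an endpoint of the chord lies outside $L$, so $\chi_U(P) \geq 1/2$. Then $\phi_1(P) \leq h(P) - A < 0$, which is absurd.

Hence $P \neq Q$. The segment $[P,Q]$ has to meet $D$, and so it meets $\partial D$ in at most two points. We parametrize the relative interior of $[P,Q] \cap D$ by $(0,1)$, oriented so that $l$ is nondecreasing. The normalized weight $l^{m-1}$ is then a measure $\nu$ as in Lemma 2, and
$$ \int h\,d\nu < A, \qquad \int (h - g_L)\,d\nu > nA \int \chi_U\,d\nu.$$
Let $J$ be the interval of parameters whose chord meets $L$. The function $g_L$ is concave on $J$ and vanishes elsewhere. Outside $J$ we have $\chi_L = 1$, and on $J \setminus C$ we have $\chi_L \geq 1/2$. Thus $\chi_U \geq 1 - (\mathbf{1}_J + \mathbf{1}_C)/2$, and the last display contradicts Lemma 2.
\end{proof}

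\subsection{Sharpness.} All of our examples are flat bodies, as are those in \cite{larson, mrty}. Let $D \subset \mathbb{R}^m$ be bounded, open and convex, let $h$ be positive, concave and Lipschitz on $D$, and put
$$ \Omega_\varepsilon = \left\{ (x,y): x \in \overline{D},\ |y| \leq \varepsilon h(x) \right\}.$$
The lateral boundary has area $O(\varepsilon)$, and the area elements of the two graphs tend uniformly to $dx$. For continuous $f$ and $f_0(x) = f(x,0)$ we therefore have
\begin{equation} \label{flat}
\mu(f) \to \frac{\langle h f_0 \rangle}{\langle h \rangle} \qquad \mbox{and} \qquad \sigma(f) \to \langle f_0 \rangle \qquad \mbox{as } \varepsilon \to 0.
\end{equation}
Let $D$ be the simplex $\{x_i > 0,\ x_1 + \dots + x_m < 1\}$, let $h = x_1$ and let $f = x_1^p$ for an integer $p \geq 1$. This function is convex and nonnegative on $\Omega_\varepsilon$. Since $\langle x_1^p \rangle = \binom{p+m}{m}^{-1}$, we obtain
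\begin{equation} \label{simplex}
\sigma(f) \to \binom{p+m}{m}^{-1} \qquad \mbox{and} \qquad \frac{\mu(f)}{\sigma(f)} \to \frac{n(p+1)}{n+p} = n - \frac{n(n-1)}{n+p}.
\end{equation}
Letting $p \to \infty$ completes the proof of Theorem 1. \qed

\section{Proof of Theorem 2}

\subsection{Concave functions.} We need the classical fact that no concave function is more spread out than a cone. It goes back to Berwald \cite{ber}, and we include the short argument.

\begin{lemma} Let $D \subset \mathbb{R}^m$, $m \geq 1$, be bounded, open and convex, and let $h \geq 0$ be concave on $D$ with $\langle h \rangle = 1$. Then, with $n=m+1$ and $0 \leq \tau \leq n$,
$$ h \leq n, \qquad \langle (h-\tau)_+ \rangle \leq \left( 1 - \frac{\tau}{n} \right)^n, \qquad \langle h^2 \rangle \leq \frac{2n}{n+1}.$$
\end{lemma}

\begin{proof} Let $S = \sup h$ and $G(s) = (|\{h>s\}|/|D|)^{1/m}$. By the Brunn-Minkowski inequality, $G$ is concave on $[0,S)$, and $G(0)=1$. Hence $G(s) \geq 1 - s/S$, and $1 = \int_0^\infty G^m\,ds \geq S/n$.

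Now let $G_0(s) = (1-s/n)_+$. The difference $G - G_0$ vanishes at $0$, is concave on $[0,S)$ and is nonpositive on $[S,\infty)$. So it is first nonnegative and then nonpositive. As $G^m$ and $G_0^m$ both have integral $1$, we get
$$ \langle (h-\tau)_+ \rangle = \int_\tau^\infty G^m\,ds \leq \int_\tau^\infty G_0^m\,ds = \left( 1 - \frac{\tau}{n} \right)^n.$$
Integrating over $0 \leq \tau \leq n$ gives the last bound.
\end{proof}

\subsection{Proof of Theorem 2}
\begin{proof} Fix $\theta$ and $0 \leq \tau \leq n$. As in \cite[\S 3.1]{beck}, we apply the one-dimensional Hermite-Hadamard inequality on every chord. Since $0 \leq F \leq M$,
$$ \frac{I}{\langle h \rangle} \leq \frac{h}{\langle h \rangle}\, F \leq \tau F + M \left( \frac{h}{\langle h \rangle} - \tau \right)_+.$$
Lemmas 3 and 1 now give $\mu(f) \leq \tau \sigma(f) + M(1-\tau/n)^n$. The inequality follows by choosing $\tau$ so that $(1-\tau/n)^{n-1} = \sigma(f)/M$.

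In the example \eqref{simplex} we have $M=1$. For large $p$, the limit of $\sigma(f)$ is of order $p^{-(n-1)}$, while the limit of $n - \mu(f)/\sigma(f)$ is of order $p^{-1}$. This rules out any smaller exponent.
\end{proof}

\section{Proof of Theorem 3}

\subsection{Idea.} Even on a symmetric body, the central chords can be $n$ times as long as the average chord, so the inequality $I \leq hF$ alone cannot give the constant $n-1$. The new information is that an even convex function grows along rays from the center, a fact that is also behind the radial arguments of \cite{past, kl}. We use it to move the excess of the long chords outward to shorter ones. The following Lemma describes how much can be moved.

\begin{lemma} Let $m \geq 2$ and let $h:[0,1) \to (0,\infty)$ be $C^1$, concave and nonincreasing. Put $N = 2(h - th') - h(0)$. Let $I, F \geq 0$ be bounded continuous functions on $[0,1)$, with $I \in C^1$, such that
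$$ I \leq hF \qquad \mbox{and} \qquad tI' \geq 2I - NF.$$
Then
$$ \int_0^1 I\,t^{m-1}\,dt \leq \left( \int_0^1 h\,dt \right) \int_0^1 F\,t^{m-1}\,dt.$$
\end{lemma}

\subsection{Proof of Lemma 4}
\begin{proof} We first show that
\begin{equation} \label{moment}
\int_0^1 h^2 t^2\,dt \leq \int_0^1 h\,dt \int_0^1 h\, t^2\,dt.
\end{equation}
By piecewise linear approximation, we may assume that $h$ is a nonnegative combination of the trapezoids $h_\beta(t) = \min\{1, (1-t)/\beta\}$ with $0 < \beta \leq 1$. Under the normalization $\int_0^1 h\,dt = 1$, the inequality says that the convex functional $\int_0^1 (h^2 - h)t^2\,dt$ is nonpositive. It therefore suffices to check it for a single trapezoid. We compute
$$ \int_0^1 h_\beta\,dt = 1 - \frac{\beta}{2}, \quad \int_0^1 h_\beta t^2\,dt = \frac{4 - 6\beta + 4\beta^2 - \beta^3}{12}, \quad \int_0^1 h_\beta(1-h_\beta)t^2\,dt = \frac{\beta}{6} - \frac{\beta^2}{6} + \frac{\beta^3}{20}.$$
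The right-hand side of \eqref{moment} thus exceeds the left-hand side by
$$\frac{\beta^2}{24}\left( \left(\beta - \frac75\right)^2 + \frac{1}{25} \right) > 0.$$

\smallskip
\emph{A multiplier.} Dividing $h$ and $I$ by $h(0)$, we may assume that $h(0)=1$. There is nothing to prove if $h$ is constant. Otherwise we fix $B$ with $\int_0^1 h\,dt < B < 1$, and note that $B > 1/2$ by concavity. Choose $a \in (0,1)$ with $h(a) = B$ and define
$$ E(t) = \exp\left( \int_0^t \frac{1-h(s)}{s\,h(s)}\,ds \right), \qquad \rho(t) = \frac{1}{t^{m+1}h(t)^2E(t)} \int_0^t (h-B)\,h\,E\,s^m\,ds.$$
Then $\rho(0+) = (1-B)/(m+1)$ and $\rho>0$ on $(0,a]$. The function $s^{m-2}E(s)$ is nondecreasing, and $h-B$ changes sign at $a$. For $t>a$ we therefore have
$$ \int_0^t (h-B)\,h\,E\,s^m\,ds \leq a^{m-2}E(a) \int_0^t (h-B)\,h\,s^2\,ds.$$
By \eqref{moment}, the right-hand side is negative for $t$ close to $1$. Thus $\rho$ has a first zero $T \in (a,1)$. Differentiating $t^{m+1}h^2E\rho$ gives $h - B = (mh + 1 + 2th')\rho + th\rho'$. We write this as
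\begin{equation} \label{ode}
\kappa h + \rho N = B, \qquad \mbox{where} \quad \kappa = 1 - (m+2)\rho - t\rho'.
\end{equation}

\smallskip
\emph{The function $\kappa$ is positive on $(0,T)$.} By \eqref{ode}, $\kappa(0+) = B - (1-B)/(m+1) > 0$. Suppose that $\kappa$ has a first zero $t_0 \in (0,T)$, and put $\rho_0 = \rho(t_0) > 0$. On $(0,t_0)$ we have $(t^{m+2}\rho)' = t^{m+1}(1-\kappa) \leq t^{m+1}$, so $\rho_0 \leq 1/(m+2)$. Moreover, $\rho_0 N(t_0) = B$, and $N$ is nondecreasing because $h$ is concave. On $[t_0,T]$, equation \eqref{ode} then gives
\begin{align*}
t(\rho - \rho_0)' &= \left( \frac{N}{h} - m - 2 \right)(\rho - \rho_0) + \left(1 - (m+2)\rho_0\right) + \frac{\rho_0 N - B}{h} \\
&\geq \left( \frac{N}{h} - m - 2 \right)(\rho - \rho_0).
\end{align*}
Gronwall's inequality implies $\rho(T) \geq \rho_0 > 0$, a contradiction.

\smallskip
\emph{Conclusion.} We multiply the differential inequality for $I$ by $\rho\, t^{m-1}$ and integrate by parts. The boundary terms vanish, and so
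$$ 0 \leq \int_0^T \rho \left( tI' - 2I + NF \right) t^{m-1}\,dt = \int_0^T \left( (\kappa - 1)I + \rho N F \right) t^{m-1}\,dt.$$
Since $\kappa \geq 0$ and $I \leq hF$, it follows from \eqref{ode} that
$$ \int_0^T I\,t^{m-1}\,dt \leq \int_0^T (\kappa h + \rho N) F\,t^{m-1}\,dt = B \int_0^T F\,t^{m-1}\,dt.$$
On $(T,1)$ we have $I \leq hF \leq BF$. Finally, we let $B$ decrease to $\int_0^1 h\,dt$.
\end{proof}

\subsection{Proof of Theorem 3}
\begin{proof}[Proof of the inequality] Let $\Omega = -\Omega$. Replacing $f$ by $\max\{f,0\}$ and then by its even part, we may assume that $f$ is nonnegative and even. Such a function is a uniform limit on $\Omega$ of smooth, even, nonnegative convex functions on $\mathbb{R}^n$. The body $\Omega$ is a Hausdorff limit of smooth symmetric convex bodies, along which $\mu$ and $\sigma$ converge weakly. So we may assume that $f$ and $\partial \Omega$ are smooth. Subtracting the minimum $f(0) \geq 0$ only strengthens the claim, so we may also assume that $f(0)=0$. Then
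\begin{equation} \label{radial}
z \cdot \nabla f(z) \geq f(z) \geq 0 \qquad \mbox{for all } z.
\end{equation}

Fix $\theta$. The set $D$ is symmetric, the functions $u,v$ are $C^1$ on $D$, and $u(x) = -v(-x)$. In particular, $h$ is even and $v(0) = -u(0) = h(0)/2$. By Lemma 1 and polar coordinates in $D$, it suffices to show, for every $\xi \in \partial D$, that
\begin{equation} \label{ray}
\int_0^1 I(t\xi)\,t^{m-1}\,dt \leq m \langle h \rangle \int_0^1 F(t\xi)\,t^{m-1}\,dt.
\end{equation}

Choose a linear functional $\lambda$ with $\lambda(\xi) = 1$ and $|\lambda| < 1$ on $D$. For $|t|<1$, the slice $D_t = D \cap \{\lambda = t\}$ has dimension $m-1 \geq 1$ and contains $t\xi$. By Lemma 3 in dimension $m-1$, the mean of $h$ over $D_t$ is at least $h(t\xi)/m$. Both $h(t\xi)$ and $|D_t|$ are even in $t$ and nonincreasing for $t \geq 0$, the latter by the Brunn-Minkowski inequality. Chebyshev's inequality now gives
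\begin{equation} \label{slices}
m \langle h \rangle \geq \frac{\int_0^1 h(t\xi)\,|D_t|\,dt}{\int_0^1 |D_t|\,dt} \geq \int_0^1 h(t\xi)\,dt.
\end{equation}

We now regard $u,v,h,I,F$ as functions of $t$ along the ray $t\xi$, and write $f(t,y)$ for $f(t\xi,y)$. Put $f^+ = f(t,v(t))$ and $f^- = f(t,u(t))$. By \eqref{radial} we have $t\partial_t f \geq f - y\partial_y f$, and an integration by parts in $y$ yields
$$ tI' = \int_u^v t\,\partial_t f\,dy + tv'f^+ - tu'f^- \geq 2I - (v - tv')f^+ - (tu' - u)f^-.$$
Since $v$ and $-u$ are concave, each of the coefficients $v - tv'$ and $tu'-u$ is at least $h(0)/2$. Their sum is $h - th'$, so each of them is at most $h - th' - h(0)/2 = N/2$. Hence $tI' \geq 2I - NF$. Convexity on the chords gives $I \leq hF$, and \eqref{ray} follows from Lemma 4 and \eqref{slices}.
\end{proof}

\subsection{Sharpness.} We write $x = (t,z) \in \mathbb{R} \times \mathbb{R}^{m-1}$ and, for $0<\delta<1$, apply \eqref{flat} with
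$$ D = \left\{ |z| < 1,\ |t| + \delta |z| < 1 \right\}, \qquad h = 1 - |z|, \qquad f = |t|^p.$$
The bodies $\Omega_\varepsilon$ are centrally symmetric. As $p \to \infty$, the normalized measure $|t|^p\,dx$ on $D$ concentrates at the points $(\pm 1, 0)$, where $h=1$. The limiting ratio $\langle hf \rangle / (\langle h \rangle \langle f \rangle)$ therefore tends to $1/\langle h \rangle$. As $\delta \to 0$, the number $\langle h \rangle$ tends to the mean of $1-|z|$ over the unit ball of $\mathbb{R}^{m-1}$, which is $1/m$. This completes the proof of Theorem 3. \qed

\smallskip
To see that symmetry does not help for subharmonic functions, let $D$ be the unit ball, let $h = 1-|x|$, and let $f = e^{-p|x|^2}\cosh(\sqrt{2pm}\,y)$. Then $f>0$ and $\Delta f = 4p^2|x|^2 f \geq 0$. If we let $\varepsilon \to 0$ and then $p \to \infty$, the ratio $\mu(f)/\sigma(f)$ tends to $h(0)/\langle h \rangle = n$.

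\section{Proof of Theorem 4}

\begin{proof} We may assume that $f$ is not constant. Almost every $\theta$ satisfies $\nabla f \cdot \theta \neq 0$, and we may reverse $\theta$ so that $\nabla f \cdot \theta > 0$. The functions
$$ a(x) = f(x,v(x)) \qquad \mbox{and} \qquad b(x) = (\nabla f \cdot \theta)\, h(x)$$
are concave on $D$. They satisfy $0 \leq b \leq a$, because $a-b = f(x,u(x)) \geq 0$. Moreover, $F = a - b/2$ and $I = hF$.

Let $s_a$ and $s_b$ be the standard deviations of $a$ and $b$ over $D$, and let $\eta^2 = (n-1)/(n+1)$. Lemma 3 gives $s_a \leq \eta \langle a \rangle$ and $s_b \leq \eta \langle b \rangle \leq \eta \langle a \rangle$. We use the Cauchy-Schwarz inequality and the fact that $s \mapsto 2\eta\langle a \rangle s - s^2$ increases on $[0, \eta \langle a \rangle]$ to obtain
\begin{align*}
\langle b(2a-b) \rangle - \langle b \rangle \langle 2a-b \rangle &= 2\left( \langle ab \rangle - \langle a \rangle \langle b \rangle \right) - s_b^2 \\
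&\leq 2\eta \langle a \rangle s_b - s_b^2 \leq \eta^2 \langle b \rangle \langle 2a - b \rangle.
\end{align*}
This says that $\langle I \rangle \leq (1+\eta^2) \langle h \rangle \langle F \rangle$. Since $1+\eta^2 = 2n/(n+1)$, Lemma 1 gives the inequality. It is optimal by \eqref{simplex} with $p=1$.
\end{proof}

\begin{proof}[Proof of the Corollary] The inequality follows by applying Theorem 4 to each coordinate function. For sharpness, we take the simplex $D = \{x_i>0,\ x_1 + (x_2 + \dots + x_m)/\delta < 1\}$ with $h = x_1$, and translate $\Omega_\varepsilon$ by $\varepsilon e_n$, so that it lies in $\mathbb{R}^n_{\geq 0}$. By \eqref{flat}, the first coordinates of $m_{\Omega}$ and $m_{\partial \Omega}$ tend to $2/(n+1)$ and $1/n$ as $\varepsilon \to 0$. All other coordinates are $O(\delta + \varepsilon)$, and we let $\delta \to 0$.
\end{proof}

\end{document}
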